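\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\nh}{\nabla_h}
\newcommand{\Dh}{\Delta_h}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[3D Hasegawa--Wakatani Equations]{Global Well-posedness of the Three-dimensional Hasegawa--Wakatani Equations with and without Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hasegawa--Wakatani equations are the standard fluid model of resistive drift-wave turbulence in a magnetized plasma. In three dimensions they consist of planar incompressible flows, coupled by a current along the magnetic field whose divergence takes the place of vortex stretching. We prove that, in a periodic box, all smooth initial data generate a unique global smooth solution when there is neither viscosity nor density diffusion. The same holds when the perpendicular viscosity is positive, with or without density diffusion. No smallness or symmetry is assumed. In the inviscid case we also obtain global existence, uniqueness and continuous dependence for initial vorticity and density that are merely bounded. The estimates are uniform for large conductivity, and they justify the zero-resistivity limit, with a rate, on every finite time interval.
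\end{abstract}

\maketitle

\section{Introduction}

Hasegawa and Wakatani \cite{HW} introduced their equations to describe the turbulence driven by resistive drift waves at the edge of a magnetically confined plasma. With the magnetic field along the $z$-axis, the three-dimensional system reads (see, e.g., \cite{BZ}, \cite{KMN}):
\begin{subequations}\label{HW}
\begin{align}
\partial_t\omega+\bu\cdot\nh\omega&=c\,\partial_z^2(n-\phi)+\nu\Dh\omega,\label{HWa}\\
\partial_t n+\bu\cdot\nh n+\kappa\,\partial_y\phi&=c\,\partial_z^2(n-\phi)+\mu\Dh n,\label{HWb}\\
\bu=\nh^\perp\phi,\qquad \omega&=\Dh\phi .
\end{align}
\end{subequations}
Here $\nh=(\partial_x,\partial_y)$, $\nh^\perp=(-\partial_y,\partial_x)$ and $\Dh=\partial_x^2+\partial_y^2$. The unknowns are the density fluctuation $n$ and the electrostatic potential $\phi$, which determines the horizontal drift velocity $\bu$ and its vorticity $\omega$. The constant $c>0$ is proportional to the parallel conductivity, $\kappa\in\mathbb R$ is the background density gradient, and $\nu,\mu\ge0$ are the perpendicular viscosity and diffusivity. The original model has $\nu>0$ and $\mu=0$. We call the system inviscid when $\nu=\mu=0$.

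We consider \eqref{HW} in $\T^3$, where $\T=\mathbb R/2\pi\mathbb Z$, with initial data $(\omega^0,n^0)$. The horizontal means $\bar n,\bar\phi$ of a solution satisfy $\partial_z^2(\bar n-\bar\phi)=0$ and $\partial_t\bar n=0$, and subtracting them gives another solution. We therefore assume throughout that $\omega$, $n$ and $\phi$ have zero mean on each horizontal plane.

The mathematical study of the model was initiated by Kondo and Tani \cite{KT1}, who considered a viscous formulation in a cylinder. They obtained global strong solutions when a diffusion term is added to the density equation, and local-in-time strong solutions without it. Almost-periodic data were treated in \cite{KT3}, and the zero-resistivity limit was studied, locally in time, in \cite{KT2} and \cite{K1}. Global existence in two dimensions was proved by Kondo \cite{K2}. We know of no three-dimensional global regularity theorem for large data that dispenses with either the viscosity or the density diffusion.

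A related model is the three-dimensional Hasegawa--Mima system, in which drift waves are coupled to ion sound waves. Here global results have been obtained after modifying the equations. Cao, Farhat and Titi \cite{CFT} replaced the coupling term $\partial_z\phi$ by a multiple of $\partial_z\omega$, which turns the inviscid system into a pair of transport equations. Cao, Guo and Titi \cite{CGT} kept this term, and added horizontal viscosity and a weak vertical dissipation.

In this paper we prove global regularity for \eqref{HW} itself, for all smooth data, both in the inviscid case and for all $\nu>0$, $\mu\ge0$. We do not treat the remaining case $\nu=0<\mu$, nor the lateral boundaries and variable coefficients of \cite{KT1}. To explain the argument, let
\begin{equation}\label{defs}
\psi=n-\phi,\qquad q=n-\omega,\qquad\text{so that}\qquad (1-\Dh)\phi=q-\psi .
\end{equation}
As is well known, the parallel current drops out of the equation for the potential vorticity $q$:
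\begin{equation}\label{qeq}
\partial_tq+\bu\cdot\nh q-\nu\Dh q=(\mu-\nu)\Dh n-\kappa\,\partial_y\phi .
\end{equation}
The main difficulty is therefore to bound $n$. Equation \eqref{HWb} contains the vertical diffusion $c\,\partial_z^2n$, but also the force $-c\,\partial_z^2\phi$. This force is nonlocal, it destroys the maximum principle, and it has as many vertical derivatives as the diffusion. We let it drive a linear heat equation \emph{without} transport. By maximal regularity, the solution $\xi$ of that equation is as smooth in the horizontal variables as $\phi$. The remainder $n-\xi$ is then forced by $\bu\cdot\nh\xi$, which contains no vertical derivative. Its horizontal norms are subsolutions of a one-dimensional heat equation, and this converts the energy estimate into bounds that are uniform in $z$.

Several of our tools come from earlier work. The technique of treating horizontal norms as functions of $(t,z)$ that obey a one-dimensional differential inequality, and of closing the gradient estimate by a logarithmic inequality, is taken from \cite{CFT}, where the differential inequality is hyperbolic. Logarithmic bounds for Duhamel integrals, which we need when $\nu\neq\mu$, are familiar from the theory of viscoelastic fluids \cite{CM}. The uniqueness proof for bounded data follows Yudovich \cite{Y}.

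Section 2 collects the linear estimates and the local theory. In section 3 we split the density and prove that $\bu$ is Lipschitz in the horizontal variables. In section 4 we prove global regularity (Theorem \ref{main}), and then global well-posedness of the inviscid system for bounded data (Theorem \ref{rough}). Section 5 treats the zero-resistivity and the inviscid limits (Theorem \ref{limits}).

\section{Preliminaries}

Let $Q=(0,T)\times\T^3$ and $L^p_{t,z}=L^p((0,T)\times\T)$. We write $\norm{f}_p$, $\norm{f}_{W^{k,p}_h}$ and $\norm{f}_{H^k_h}$ for the Lebesgue and Sobolev norms over $(x,y)\in\T^2$. These are functions of $(t,z)$. We also set
\[
\norm{f}_{\infty,p}=\sup_{z\in\T}\norm{f}_p,\qquad \norm{f}=\norm{f}_{L^2(\T^3)},
\]
which are functions of $t$. The notation $H^s$ refers to $\T^3$. For functions with zero horizontal mean we use Poincar\'e's inequality and
\begin{equation}\label{GN}
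\norm{f}_4^2\le C\norm{f}_2\norm{\nh f}_2,\quad
\norm{f}_{12}\le C\norm{f}_4^{1/3}\norm{\nh f}_2^{2/3},\quad
\norm{f}_\infty\le C\norm{\nh f}_3 .
\end{equation}
Let $\B=(1-\Dh)^{-1}=\int_0^\infty e^{-\tau}e^{\tau\Dh}\,d\tau$. The operators $\B$ and $\Dh\B=\B-1$ are bounded on $L^p(\T^2)$ for $1\le p\le\infty$, and
\begin{equation}\label{elliptic}
\norm{\B f}_{W^{2,p}_h}\le C_p\norm{f}_p,\qquad 1<p<\infty .
\end{equation}
By \eqref{defs}, $\phi=\B q-\B\psi$. The standard bounds for the heat kernel give, for $\tau>0$,
\begin{equation}\label{heat}
\begin{gathered}
\norm{\nh e^{\tau\Dh}f}_\infty\le C\tau^{-3/4}\norm{f}_4,\\
\norm{\nh^2e^{\tau\Dh}f}_\infty\le C\min\big\{\tau^{-1}\norm{f}_\infty,\ \tau^{-5/6}\norm{\nh f}_3\big\}.
\end{gathered}
\end{equation}
All functions in the next four lemmas are smooth. The first lemma contains a version of the logarithmic inequality of \cite{BKM}, together with its parabolic counterpart.

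\begin{lemma}\label{loglemma}
We have $\norm{\nh^2\B f}_\infty\le C\norm{\nh f}_3$ and
\begin{equation}\label{log1}
\norm{\nh^2\B f}_\infty\le C(1+\norm{f}_\infty)\log(e+\norm{\nh f}_3).
\end{equation}
If $\nu>0$, $t\le T$, and $\norm{f(s)}_\infty\le M$, $\norm{\nh f(s)}_3\le G$ for $0\le s\le t$, then
\begin{equation}\label{log2}
\int_0^t\norm{\nh^2e^{\nu(t-s)\Dh}f(s)}_\infty\,ds\le C_{\nu,T}(1+M)\log(e+G).
\end{equation}
\end{lemma}
\begin{proof}
Splitting the integral at $\tau=(e+G)^{-6}$, we find
\[
\int_0^\infty e^{-\tau}\min\{M\tau^{-1},G\tau^{-5/6}\}\,d\tau\le C(1+M)\log(e+G).
\]
All three statements now follow from \eqref{heat}.
\end{proof}

\begin{lemma}\label{maxreg}
Let $a>0$, $b\ge0$, $1<p<\infty$ and $f(0)=0$.
\begin{enumerate}
\item[(i)] If $\partial_tf-a\partial_z^2f-b\Dh f=a\partial_z^2g$ in $Q$, then $\norm{f}_{L^p(Q)}\le C_p\norm{g}_{L^p(Q)}$.
\item[(ii)] If $\partial_tf-a\Dh f=a\Dh g$ in $(0,T)\times\T^2$, then $\int_0^T\norm{f}_p^p\,dt\le C_p\int_0^T\norm{g}_p^p\,dt$.
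\end{enumerate}
The constant $C_p$ depends only on $p$.
\end{lemma}
\begin{proof}
This is classical maximal regularity, and we only recall why the constant is uniform. Extend $g$ by zero in time. In (i), $e^{-\varepsilon t}f$ is obtained from $e^{-\varepsilon t}g$ by the multiplier $-ak_z^2/(i\tau+\varepsilon+ak_z^2+b|k_h|^2)$. This symbol remains bounded, uniformly in $a,b,\varepsilon$, when any of the operators $\tau\partial_\tau$, $k_j\partial_{k_j}$ are applied to it. The Marcinkiewicz theorem \cite[Chapter IV]{S} and de Leeuw's restriction theorem \cite{dL} give a uniform $L^p$ bound, and we let $\varepsilon\to0$. Part (ii) is proved in the same way.
\end{proof}

\begin{lemma}\label{trace}
For $r\ge2$ and $k\ge1$,
\begin{align}
\norm{f}_{\infty,r}^r&\le C\norm{f}_{L^{2r-2}(\T^3)}^{r-1}\big(\norm{f}+\norm{\partial_zf}\big),\label{tr1}\\
\norm{\nh f}_{\infty,3}^3&\le C\norm{\nh^2f}_{L^4(\T^3)}^2\big(\norm{f}+\norm{\partial_zf}\big),\label{tr2}\\
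\norm{\nh^kf}_{\infty,2}^2&\le C\norm{\nh^{2k}f}\big(\norm{f}+\norm{\partial_zf}\big).\label{tr3}
\end{align}
\end{lemma}
\begin{proof}
Let $g(z)$ be $\norm{f}_r^r$, $\norm{\nh f}_3^3$ or $\norm{\nh^kf}_2^2$. Correspondingly, let $A$ be $|f|^{r-2}f$, $-\nh\cdot(|\nh f|\nh f)$ or $(-\Dh)^kf$. Then $g=\int_{\T^2}Af$, and $g'$ is a constant multiple of $\int_{\T^2}A\,\partial_zf$. Hence
\[
\sup_z g\le\int_\T(g+|g'|)\,dz\le C\norm{A}\big(\norm{f}+\norm{\partial_zf}\big).
\]
For \eqref{tr2} we also use $\norm{\nh f}_4\le C\norm{\nh^2f}_4$.
\end{proof}

\begin{lemma}\label{slice}
Let $a,b\ge0$ and $\nh\cdot\bu=0$, and let $f$ be a scalar or vector solution of
\[
\partial_tf+\bu\cdot\nh f-a\partial_z^2f-b\Dh f=g\quad\text{in }Q.
\]
Then, for $2\le r\le\infty$ and pointwise in $(t,z)$,
\begin{equation}\label{sl0}
\norm{f(t)}_r\le e^{at\partial_z^2}\norm{f(0)}_r+\int_0^te^{a(t-s)\partial_z^2}\norm{g(s)}_r\,ds .
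\end{equation}
If $a\ge c_0>0$, then, with $C$ depending only on $c_0$ and $T$,
\begin{align}
\int_0^t\big\lVert e^{a(t-s)\partial_z^2}\norm{g(s)}_r\big\rVert_{L^\infty(\T)}ds&\le C\big\lVert\,\norm{g}_r\big\rVert_{L^2_{t,z}},\label{sl1}\\
\norm{f}_{L^6(Q)}&\le C\Big(\norm{f(0)}_{\infty,6}+\big\lVert\,\norm{g}_6\big\rVert_{L^{6/5}_{t,z}}\Big).\label{sl2}
\end{align}
\end{lemma}
\begin{proof}
Let $r<\infty$ and $R=(\varepsilon+\norm{f}_r^r)^{1/r}$. Since $R$ is a convex function of $f$,
\[
\partial_z^2R\ge R^{1-r}\int_{\T^2}|f|^{r-2}f\cdot\partial_z^2f .
\]
Multiply the equation by $R^{1-r}|f|^{r-2}f$ and integrate over $\T^2$. The transport term vanishes and the horizontal diffusion has a good sign, so $\partial_tR-a\partial_z^2R\le\norm{g}_r$. The maximum principle gives \eqref{sl0} as $\varepsilon\to0$. The case $r=\infty$ follows by letting $r\to\infty$.

For $0<\tau\le T$, the operator $e^{a\tau\partial_z^2}$ maps $L^2(\T)$ to $L^\infty(\T)$ with norm at most $C\tau^{-1/4}$, and $L^{6/5}(\T)$ to $L^6(\T)$ with norm at most $C\tau^{-1/3}$. The first bound and the Cauchy--Schwarz inequality give \eqref{sl1}. The second gives \eqref{sl2}, because convolution with $|\tau|^{-1/3}$ maps $L^{6/5}(\mathbb R)$ to $L^6(\mathbb R)$ by the Hardy--Littlewood--Sobolev inequality.
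\end{proof}

We turn to the local theory. Let $\mathcal H\subset L^2(\T^3)^3$ be the space of pairs $W=(\bu,n)$ with zero horizontal means and $\nh\cdot\bu=0$, and let $\mathbb P$ be the horizontal Leray projection. System \eqref{HW} is equivalent to
\begin{equation}\label{abstract}
\partial_tW+c\A W=\D W+\N(W),
\end{equation}
where
\begin{gather*}
\A W=-\big(\nh^\perp\Dh^{-1}\partial_z^2\psi,\ \partial_z^2\psi\big),\qquad \D W=(\nu\Dh\bu,\ \mu\Dh n),\\
\N(W)=-\big(\mathbb P(\bu\cdot\nh\bu),\ \bu\cdot\nh n+\kappa\partial_y\phi\big).
\end{gather*}
Integration by parts gives
\begin{equation}\label{form}
\langle\A W,W'\rangle=\int_{\T^3}\partial_z\psi\,\partial_z\psi' .
\end{equation}
Thus $\A$ and $-\D$ are nonnegative symmetric Fourier multipliers on $\mathcal H$. For integers $s\ge3$, the usual commutator estimates \cite[Chapter 3]{MB} give
\begin{align}
\langle\N(W),W\rangle_{H^s}&\le C(1+\norm{W}_{H^3})\norm{W}_{H^s}^2,\notag\\
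\langle\N(W)-\N(W'),W-W'\rangle_{H^s}&\le C\big(1+\norm{W}_{H^{s+1}}+\norm{W'}_{H^{s+1}}\big)\norm{W-W'}_{H^s}^2,\label{lip}
\end{align}
with $C$ depending on $s$ and $\kappa$. The Fourier--Galerkin method therefore applies exactly as for the Euler equations, and yields the following.

\begin{proposition}\label{local}
Let $c>0$ and $\nu,\mu\ge0$. For smooth initial data, \eqref{HW} has a unique smooth solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\norm{W(t)}_{H^3}$ is unbounded on $[0,T^*)$.
\end{proposition}

\section{The Split System}

In this section $(\omega,n)$ is a smooth solution on $[0,T]$, $c\ge c_0>0$, and we are in one of the cases
\[
\text{(A)}\quad \nu=\mu\ge0,\qquad\qquad\text{(B)}\quad \nu>0,\ \ \mu\ge0,\ \ \mu\ne\nu .
\]
The letter $K$ denotes constants that depend only on $c_0$, $\kappa$, $\norm{(\omega^0,n^0)}_{L^\infty(\T^3)}$, an upper bound for $T$ and, in case (B) only, on $\nu$ and $\mu$. Constants $K'$ may also depend on $\norm{(\nh\omega^0,\nh n^0)}_{\infty,3}$.

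Define $\xi$ and $\sigma$ as the solutions of the linear problems
\begin{align}
\partial_t\xi-c\,\partial_z^2\xi-\mu\Dh\xi&=-c\,\partial_z^2\phi,&\xi(0)&=0,\label{xi}\\
\partial_t\sigma-\nu\Dh\sigma&=(\mu-\nu)\Dh n,&\sigma(0)&=0.\label{sigma}
\end{align}
In case (A) we have $\sigma=0$. Set $\theta=n-\xi$ and $\eta=q-\sigma$. All four functions have zero horizontal mean. By \eqref{HWb} and \eqref{qeq},
\begin{align}
\partial_t\theta+\bu\cdot\nh\theta-c\,\partial_z^2\theta-\mu\Dh\theta&=S,&S&:=-\bu\cdot\nh\xi-\kappa\partial_y\phi,\label{theta}\\
\partial_t\eta+\bu\cdot\nh\eta-\nu\Dh\eta&=-\nh\cdot F,&F&:=\sigma\bu+(0,\kappa\phi),\label{eta}
\end{align}
with $\theta(0)=n^0$ and $\eta(0)=q^0:=n^0-\omega^0$. Horizontal derivatives commute with \eqref{xi}, so Lemma \ref{maxreg}(i) gives
\begin{equation}\label{xiphi}
\norm{\nh^j\xi}_{L^p(Q)}\le C_p\norm{\nh^j\phi}_{L^p(Q)},\qquad j\ge0,\quad 1<p<\infty .
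\end{equation}
We shall also use the identity
\begin{equation}\label{psisplit}
\psi=\theta+(\xi-\phi).
\end{equation}

\begin{proposition}\label{bounded}
We have
\begin{align}
\sup_{t\le T}\big(\norm{\theta}_{\infty,\infty}+\norm{\eta}_{\infty,4}\big)+\big\lVert\,\norm{S}_{W^{1,4}_h}\big\rVert_{L^2_{t,z}}&\le K,\label{b1}\\
\int_0^T\Big(\norm{\partial_z\psi}^2+\norm{\psi}_{\infty,4}^4+\norm{\bu}_{\infty,\infty}^4+\norm{\nh\xi}_{\infty,3}^3\Big)\,dt&\le K.\label{b2}
\end{align}
In case (A), moreover, $\norm{q}_{L^\infty(Q)}\le K$.
\end{proposition}

\begin{proof}
\textbf{Step 1}: The energy estimate.

By \eqref{abstract} and \eqref{form},
\[
\frac12\frac{d}{dt}\big(\norm{\bu}^2+\norm{n}^2\big)+c\norm{\partial_z\psi}^2\le|\kappa|\,\norm{\bu}\,\norm{n}.
\]
Since $\norm{\psi}\le\norm{n}+\norm{\bu}$, it follows that
\begin{equation}\label{energy}
\sup_{t\le T}\big(\norm{\bu}+\norm{n}+\norm{\psi}\big)+\norm{\partial_z\psi}_{L^2(Q)}\le K.
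\end{equation}
We use \eqref{tr1} with $r=2$, and then $\int_\T\norm{\psi}_2^6\,dz\le\norm{\psi}^2\norm{\psi}_{\infty,2}^4$, to obtain
\begin{equation}\label{psi2}
\int_0^T\norm{\psi}_{\infty,2}^4\,dt+\big\lVert\,\norm{\psi}_2\big\rVert_{L^6_{t,z}}\le K.
\end{equation}

\textbf{Step 2}: The potential vorticity on each plane.

Let $\rho=\B q$ and $E=\int_{\T^2}q\rho=\norm{\rho}_2^2+\norm{\nh\rho}_2^2$. We claim that
\begin{equation}\label{plane}
\sup_{z}\Big(\sup_{t\le T}E+\int_0^T\norm{q}_2^2\,dt\Big)\le K.
\end{equation}
In case (A), apply \eqref{sl0} with $a=0$ to \eqref{qeq}. Since $\norm{\bu}_4\le C(\norm{q}_4+\norm{\psi}_2)$, Gronwall's lemma and \eqref{psi2} give the stronger bound
\begin{equation}\label{qA}
\sup_{t\le T}\norm{q}_{\infty,4}\le K .
\end{equation}
In case (B), multiply \eqref{qeq} by $\rho$ and integrate over $\T^2$:
\[
\frac12\partial_tE+\nu\big(\norm{q}_2^2-E\big)=\int_{\T^2}\Big(q\,\bu\cdot\nh\rho+(\mu-\nu)\,n\,\Dh\rho+\kappa\,\phi\,\partial_y\rho\Big).
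\]
As $\phi=\rho-\B\psi$, we have $\bu\cdot\nh\rho=-\nh^\perp\B\psi\cdot\nh\rho$. By \eqref{GN} and \eqref{elliptic}, the first term on the right is therefore at most
\[
\norm{q}_2\norm{\nh\B\psi}_4\norm{\nh\rho}_4\le C\norm{q}_2^{3/2}\norm{\psi}_2E^{1/4}.
\]
The other two terms are at most $K(\norm{\psi}_2+E^{1/2})\norm{q}_2$. By Young's inequality,
\[
\partial_tE+\nu\norm{q}_2^2\le K(1+\norm{\psi}_2^4)(1+E),
\]
and \eqref{plane} follows from \eqref{psi2}.

In both cases, the formula $\phi=\rho-\B\psi$ gives
\begin{gather*}
\norm{\bu}_4^4\le C\big(E\norm{q}_2^2+\norm{\psi}_2^4\big),\qquad
\norm{\nh^2\phi}_2\le C(\norm{q}_2+\norm{\psi}_2),\\
\norm{\phi}_6\le C(E^{1/2}+\norm{\psi}_2).
\end{gather*}
Hence, by \eqref{psi2} and \eqref{plane},
\begin{equation}\label{phi1}
\sup_z\int_0^T\norm{\bu}_4^4\,dt+\norm{\nh^2\phi}_{L^2(Q)}+\norm{\phi}_{L^6(Q)}+\int_0^T\norm{\phi}_{\infty,6}^4\,dt\le K .
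\end{equation}

\textbf{Step 3}: Higher integrability of the density.

By \eqref{xiphi} and \eqref{phi1},
\[
\norm{\xi}_{L^6(Q)}+\norm{\nh\xi}_{L^4(Q)}+\norm{\nh^2\xi}_{L^2(Q)}\le K.
\]
In particular $\norm{S}_{L^2(Q)}\le K$, and the energy estimate for \eqref{theta} gives
\begin{equation}\label{thetaz}
\norm{\theta}_{L^2(Q)}+\norm{\partial_z\theta}_{L^2(Q)}\le K .
\end{equation}
Next we use the second inequality in \eqref{GN}. Since $\frac13\cdot\frac14+\frac23\cdot\frac12=\frac5{12}$, the functions $\norm{\bu}_{12}$ and $\norm{\nh\xi}_{12}$ are bounded by $K$ in $L^{12/5}_{t,z}$. Thus $\norm{S}_6$ is bounded by $K$ in $L^{6/5}_{t,z}$, and \eqref{sl2} gives $\norm{\theta}_{L^6(Q)}\le K$. By \eqref{psisplit}, $\norm{\psi}_{L^6(Q)}\le K$. Now \eqref{tr1} with $r=4$ and \eqref{energy} show that
\[
\int_0^T\norm{\psi}_{\infty,4}^4\,dt\le C\norm{\psi}_{L^6(Q)}^3\big(\norm{\psi}_{L^2(Q)}+\norm{\partial_z\psi}_{L^2(Q)}\big)\le K .
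\]
Together with the last bound in \eqref{phi1}, this yields
\begin{equation}\label{psi4}
\int_0^T\big(\norm{\psi}_{\infty,4}^4+\norm{n}_{\infty,4}^4\big)\,dt\le K .
\end{equation}

\textbf{Step 4}: Higher integrability of the vorticity.

We claim that
\begin{equation}\label{phi2}
\sup_z\int_0^T\norm{\phi}_{W^{2,4}_h}^4\,dt+\sup_{t\le T}\norm{\eta}_{\infty,4}+\int_0^T\norm{\bu}_{\infty,\infty}^4\,dt\le K .
\end{equation}
In case (A) we have $\eta=q$, and \eqref{phi2} follows from \eqref{elliptic}, \eqref{qA} and \eqref{psi4}.

In case (B), fix $z$. The following bounds do not depend on it. Lemma \ref{maxreg}(ii) and \eqref{psi4} give $\int_0^T\norm{\sigma}_4^4\,dt\le K$, and so $\int_0^T\norm{F}_2^2\,dt\le K$ by \eqref{phi1}. The $L^2(\T^2)$ estimate for \eqref{eta} then gives
\[
\sup_{t\le T}\norm{\eta}_2^2+\int_0^T\norm{\nh\eta}_2^2\,dt\le K,
\]
and hence $\int_0^T\norm{\eta}_4^4\,dt\le K$ by \eqref{GN}. Since $\phi=\B(\sigma+\eta-\psi)$, this proves the first bound in \eqref{phi2}. It follows that
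\[
\int_0^T\norm{F}_4^2\,dt\le K\int_0^T\norm{\phi}_{W^{2,4}_h}^2(1+\norm{\sigma}_4)^2\,dt\le K .
\]
Multiplying \eqref{eta} by $\eta^3$, we get
\[
\frac14\partial_t\norm{\eta}_4^4=3\int_{\T^2}\eta^2\big(F\cdot\nh\eta-\nu|\nh\eta|^2\big)\le\frac{3}{4\nu}\norm{F}_4^2\norm{\eta}_4^2,
\]
which proves the second bound. Finally,
\begin{equation}\label{Bsigma}
\B\sigma(t)=(\mu-\nu)\int_0^te^{\nu(t-s)\Dh}(\B-1)n(s)\,ds .
\end{equation}
Thus, by \eqref{elliptic} and \eqref{heat},
\[
\norm{\bu(t)}_{\infty,\infty}\le C\big(\norm{\eta(t)}_{\infty,4}+\norm{\psi(t)}_{\infty,4}\big)+K\int_0^t(t-s)^{-3/4}\norm{n(s)}_{\infty,4}\,ds .
\]
The third bound follows from \eqref{psi4} and Young's convolution inequality.

\textbf{Step 5}: Uniform bounds.

By \eqref{xiphi} and \eqref{phi2}, the functions $\norm{\phi}_{W^{2,4}_h}$ and $\norm{\xi}_{W^{2,4}_h}$ are bounded by $K$ in $L^4_{t,z}$. Since $W^{1,4}(\T^2)$ is an algebra, $\norm{S}_{W^{1,4}_h}$ is bounded by $K$ in $L^2_{t,z}$, and so is $\norm{S}_\infty$. Then \eqref{sl0} and \eqref{sl1} with $r=\infty$ give $\norm{\theta}_{L^\infty(Q)}\le K$. This completes the proof of \eqref{b1}.

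Let $\chi=\xi-\phi$. We have just seen that $\norm{\nh^2\chi}_{L^4(Q)}\le K$. On the other hand, $\chi=\psi-\theta$, so \eqref{energy} and \eqref{thetaz} bound $\chi$ and $\partial_z\chi$ in $L^2(Q)$. By \eqref{tr2},
\[
\int_0^T\norm{\nh\chi}_{\infty,3}^3\,dt\le C\norm{\nh^2\chi}_{L^4(Q)}^2\big(\norm{\chi}_{L^2(Q)}+\norm{\partial_z\chi}_{L^2(Q)}\big)\le K .
\]
Since $|\nh\xi|\le|\nh\chi|+|\bu|$, this completes the proof of \eqref{b2}. In case (A), \eqref{sl0} applied to \eqref{qeq} gives
\[
\norm{q(t)}_{\infty,\infty}\le\norm{q^0}_{\infty,\infty}+|\kappa|\int_0^T\norm{\bu}_{\infty,\infty}\,ds\le K.\qedhere
\]
\end{proof}

\begin{proposition}\label{lipschitz}
Let $f=(\bu,n,q)$ in case (A), and $f=(\bu,n)$ in case (B). Then
\begin{equation}\label{lipbound}
\int_0^T\Big(\norm{\nh\bu}_{\infty,\infty}+\norm{\nh f}_{\infty,3}^2\Big)\,dt\le K'.
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta=1$ in case (A) and $\delta=0$ in case (B). Define
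\begin{align*}
V&=\norm{\nh\bu}_{\infty,\infty},&
G(t)&=\sup_{s\le t}\big(\norm{\nh\theta(s)}_{\infty,3}+\delta\norm{\nh q(s)}_{\infty,3}\big),\\
b&=\norm{\nh\xi}_{\infty,3}+\norm{\bu}_{\infty,\infty},&
\ell(t)&=\log(e+G(t)).
\end{align*}
The function $\ell\ge1$ is nondecreasing, and $\norm{b}_{L^3(0,T)}\le K$ by \eqref{b2}.

\textbf{Step 1}: There is a function $a\ge0$ such that
\begin{equation}\label{Vlog}
V(t)\le a(t)\ell(t),\qquad \norm{a}_{L^1(0,T)}\le K'.
\end{equation}

By \eqref{psisplit}, $\phi=\B q-\B\theta-\B(\xi-\phi)$. Lemma \ref{loglemma} and \eqref{b1} therefore give
\begin{equation}\label{V1}
V\le\norm{\nh^2\B q}_{\infty,\infty}+K\ell+Cb .
\end{equation}
In case (A), $q$ is bounded by $K$. Thus \eqref{log1} gives $\norm{\nh^2\B q}_{\infty,\infty}\le K\ell$, and \eqref{Vlog} follows.

In case (B), write $q=\sigma+\eta$. Insert $n=\theta+\xi$ into \eqref{Bsigma} and into the formula
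\[
\sigma(t)=(\mu-\nu)\int_0^t\Dh e^{\nu(t-s)\Dh}n(s)\,ds .
\]
We estimate the contribution of $\theta$ by \eqref{log2}, and that of $\xi$ by \eqref{heat}. This gives
\begin{equation}\label{sigmalog}
\norm{\sigma}_{\infty,\infty}+\norm{\nh^2\B\sigma}_{\infty,\infty}\le K(\ell+b_1),\qquad b_1(t):=\int_0^t(t-s)^{-5/6}b(s)\,ds,
\end{equation}
and $\norm{b_1}_{L^3(0,T)}\le K$. Next, \eqref{eta} can be written as
\[
\eta(t)=e^{\nu t\Dh}q^0-\int_0^te^{\nu(t-s)\Dh}\,\nh\cdot\big(q\bu+(0,\kappa\phi)\big)(s)\,ds .
\]
By \eqref{b1} and \eqref{sigmalog},
\[
\norm{q\bu+(0,\kappa\phi)}_{\infty,4}\le Kb\,(1+b_1)\,\ell .
\]
The operator $\nh^2\B$ is bounded on $L^4(\T^2)$. Hence Lemma \ref{loglemma}, \eqref{heat} and the monotonicity of $\ell$ yield
\[
\norm{\nh^2\B\eta(t)}_{\infty,\infty}\le C\norm{\nh q^0}_{\infty,3}+K\ell(t)\int_0^t(t-s)^{-3/4}\,b(s)\big(1+b_1(s)\big)\,ds .
\]
The last integral is bounded by $K$ in $L^{3/2}(0,T)$. Together with \eqref{V1} and \eqref{sigmalog}, this proves \eqref{Vlog}.

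\textbf{Step 2}: The bound on $G$.

The vector $\nh\theta$ satisfies \eqref{theta} with right-hand side $\nh S-(\nh\bu)^{T}\nh\theta$. Apply \eqref{sl0} with $r=3$. We estimate the contribution of $\nh S$ by \eqref{sl1} and \eqref{b1}, and the other term by the maximum principle:
\[
\norm{\nh\theta(t)}_{\infty,3}\le K'+\int_0^tV\norm{\nh\theta}_{\infty,3}\,ds .
\]
In case (A), differentiating \eqref{qeq} and using \eqref{sl0} gives in the same way
\[
\norm{\nh q(t)}_{\infty,3}\le K'+K\int_0^tV\big(1+\norm{\nh q}_{\infty,3}\big)\,ds .
\]
By \eqref{Vlog}, the function $Z=e+G$ thus satisfies
\[
Z(t)\le K'+K\int_0^ta\,Z\log Z\,ds .
\]
Consequently $G(T)\le K'$, and $\int_0^TV\,dt\le K'$.

It remains to observe that $\norm{\nh n}_{\infty,3}\le G+b$, that $\delta\norm{\nh q}_{\infty,3}\le G$, and that
\[
\norm{\nh\bu}_{\infty,3}\le C\big(\norm{\eta}_{\infty,4}+\norm{\sigma}_{\infty,\infty}+\norm{\psi}_{\infty,4}\big).
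\]
By \eqref{b1}, \eqref{b2} and \eqref{sigmalog}, these three quantities are bounded by $K'$ in $L^3(0,T)$.
\end{proof}

\section{Global Existence and Uniqueness}

We first treat smooth data.

\begin{theorem}\label{main}
Let $c>0$ and $\kappa\in\mathbb R$, and assume that either $\nu=\mu=0$, or $\nu>0$ and $\mu\ge0$. Let $\omega^0,n^0\in C^\infty(\T^3)$ have zero horizontal means. Then \eqref{HW} has a unique solution
\[
(\omega,n)\in C^\infty([0,\infty)\times\T^3)
\]
with these data and with zero horizontal means. For all $T,s,c_0>0$, the quantity $\sup_{t\le T}\norm{(\bu,n)(t)}_{H^s}$ is bounded uniformly for $c\ge c_0$. Among the systems with $\nu=\mu$, the bound is also uniform in $\nu\ge0$.
\end{theorem}

\begin{proof}
Consider the solution of Proposition \ref{local} on $[0,T]$, where $T<T^*$. Let $f$ and $V$ be as in Proposition \ref{lipschitz} and its proof. We denote by $K_*$ constants like $K$ that may also depend on the order of differentiation and on higher norms of the data. It suffices to bound every Sobolev norm of $f$ by $K_*$. By \eqref{energy} and \eqref{qA}, we already have $\norm{f}\le K$.

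Apply a spatial derivative $\partial^\alpha$ to \eqref{abstract}, and in case (A) also to \eqref{qeq}. Take the inner product with $\partial^\alpha f$. The term containing $c$ has a good sign by \eqref{form}, and we obtain
\begin{equation}\label{high}
\frac12\frac d{dt}\norm{\partial^\alpha f}^2+\nu\norm{\partial^\alpha\omega}^2\le K\norm{\partial^\alpha f}^2+\norm{\partial^\alpha f}\,\norm{[\partial^\alpha,\bu\cdot\nh]f}.
\end{equation}
Moreover, if $\partial$ stands for $\nh^k$ or for $\partial_z$, then for every $\beta\ge0$,
\begin{equation}\label{absorb}
\beta\,\norm{\partial f}\,\norm{\partial\omega}\le\nu\norm{\partial\omega}^2+K(1+\beta^2)\norm{\partial f}^2 .
\end{equation}
In case (B) this is Young's inequality. In case (A) it holds without the first term on the right, because $\omega=n-q$.

\textbf{Step 1}: Horizontal derivatives.

Let $\partial^\alpha$ be a horizontal derivative of order $k\ge1$. The commutator is a sum of products $\nh^j(\nh\bu)\,\nh^{k-j}f$ with $0\le j<k$. The Gagliardo--Nirenberg product estimate on each plane gives
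\[
\norm{[\partial^\alpha,\bu\cdot\nh]f}\le C\big(V\norm{\nh^kf}+\norm{f}_{\infty,\infty}\norm{\nh^k\omega}\big).
\]
By \eqref{high}, \eqref{absorb} and \eqref{GN},
\[
\frac d{dt}\norm{\nh^kf}^2\le K_*\big(1+V+\norm{\nh f}_{\infty,3}^2\big)\norm{\nh^kf}^2 .
\]
Thus \eqref{lipbound} gives $\sup_{t\le T}\norm{\nh^kf}\le K_*$ for every $k$.

\textbf{Step 2}: The first vertical derivative.

Since $\norm{\partial_z\bu}_6\le C\norm{\partial_z\omega}_2$, we have
\[
\norm{[\partial_z,\bu\cdot\nh]f}=\norm{\partial_z\bu\cdot\nh f}\le C\norm{\nh f}_{\infty,3}\norm{\partial_z\omega}.
\]
Using \eqref{high}, \eqref{absorb} and \eqref{lipbound} again, we find $\sup_{t\le T}\norm{\partial_zf}\le K_*$. By \eqref{tr3} and Step 1,
\begin{equation}\label{Hk}
\sup_{t\le T}\ \sup_z\norm{f}_{H^k_h}\le K_*\qquad\text{for every }k.
\end{equation}

\textbf{Step 3}: All derivatives.

Let
\[
N_{m,k}^2=\sum_{j\le m}\int_\T\norm{\partial_z^jf}_{H^k_h}^2\,dz .
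\]
We show by induction on $m$ that $N_{m,k}\le K_*$ for all $k\ge2$. The case $m=0$ is Step 1. Let $m\ge1$, and let $\partial^\alpha=\partial_z^j\partial_h^\gamma$, where $j\le m$ and $\partial_h^\gamma$ is a horizontal derivative of order at most $k$. Then
\[
[\partial^\alpha,\bu\cdot\nh]f=[\partial_h^\gamma,\bu\cdot\nh]\partial_z^jf+\sum_{i=1}^j\binom ji\partial_h^\gamma\big(\partial_z^i\bu\cdot\nh\partial_z^{j-i}f\big).
\]
Recall that $H^k(\T^2)$ is an algebra. By \eqref{Hk}, the first term and the term with $i=j$ are bounded in $L^2(\T^3)$ by $K_*N_{m,k}$. For $1\le i<j$, the one-dimensional Sobolev inequality gives $\sup_z\norm{\partial_z^i\bu}_{H^k_h}\le CN_{m,k}$, so the corresponding term is at most $CN_{m,k}N_{m-1,k+1}$. By \eqref{high} and the induction hypothesis,
\[
\frac d{dt}N_{m,k}^2\le K_*N_{m,k}^2 ,
\]
which completes the induction.

The constants $K_*$ remain bounded as long as $T$ does. Hence $T^*=\infty$ by Proposition \ref{local}. They do not depend on $c\ge c_0$, nor on $\nu$ in case (A), which gives the uniformity statements.
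\end{proof}

The constants in Proposition \ref{bounded} involve no derivatives of the data. This allows us to solve the inviscid system for bounded data. In the rest of this section $\nu=\mu=0$, and $\Lambda=(-\Dh)^{1/2}$.

\begin{definition}\label{weak}
A pair $(\omega,n)$ of measurable functions on $Q$ with zero horizontal means is a weak solution of \eqref{HW} with data $(\omega^0,n^0)$ if
\[
\int_0^T\norm{(\omega,n)}_{L^\infty(\T^3)}^2\,dt<\infty,\qquad \Lambda^{-1}(\omega,n)\in C([0,T];L^2(\T^3)),
\]
it takes the value $(\omega^0,n^0)$ at $t=0$, and it satisfies \eqref{HW} in the sense of distributions. The nonlinear terms are understood as $\nh\cdot(\omega\bu)$ and $\nh\cdot(n\bu)$.
\end{definition}

\begin{proposition}\label{stability}
Let $(\omega_1,n_1)$ and $(\omega_2,n_2)$ be weak solutions, and denote differences by a tilde. Set
\[
Y=\norm{\Lambda^{-1}\tilde q}^2+\norm{\Lambda^{-1}\tilde n}^2+\norm{\tilde\phi}^2,\qquad
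m=1+\sum_{i=1}^2\norm{(\omega_i,n_i)}_{L^\infty(\T^3)}.
\]
Then, with $C$ depending only on $\kappa$,
\begin{equation}\label{osgood}
Y(t)\le Y(0)+C\int_0^tm^2\,Y\log(e^2+Y^{-1})\,ds .
\end{equation}
In particular, $Y(0)=0$ implies $Y\equiv0$. Moreover, $\sup_{t\le T}Y\to0$ as $Y(0)\to0$, uniformly for bounded $\norm{m}_{L^2(0,T)}$.
\end{proposition}

\begin{proof}
Test the equations for $\tilde q$, $\tilde n$ and $\tilde\omega$ with $\Lambda^{-2}\tilde q$, $\Lambda^{-2}\tilde n$ and $-\Lambda^{-2}\tilde\phi$, respectively, and add the results. The time derivatives give $\frac12Y'$, and the terms containing $c$ add up to $-c\norm{\Lambda^{-1}\partial_z\tilde\psi}^2\le0$. To justify this computation, first mollify the equations in $z$. The mollified functions $\Lambda^{-1}\tilde q$, $\Lambda^{-1}\tilde n$ and $\tilde\phi$ belong to $W^{1,1}(0,T;L^2(\T^3))$. We then integrate in time, discard the nonpositive term, and remove the mollifier.

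We estimate the remaining terms. Note that $\norm{\tilde\bu}^2\le2Y$ and $|\bu_i|\le Cm$. The terms containing $\kappa$ are at most $CY$. Since $\nh\cdot(\omega\bu)=\nh^\perp\cdot\big(\nh\cdot(\bu\otimes\bu)\big)$, the nonlinear term of the vorticity equation contributes at most
\[
C\norm{\bu_1\otimes\bu_1-\bu_2\otimes\bu_2}\,\norm{\tilde\phi}\le CmY .
\]
Let $g$ be $q$ or $n$, and let $\Phi=\Lambda^{-2}\tilde g$. The nonlinear term of the equation for $\tilde g$ contributes
\[
\int_{\T^3}\big(\tilde g\,\bu_1+g_2\tilde\bu\big)\cdot\nh\Phi=\int_{\T^3}\big((\nh\Phi\cdot\nh)\bu_1\big)\cdot\nh\Phi+\int_{\T^3}g_2\,\tilde\bu\cdot\nh\Phi .
\]
The last integral is at most $CmY$. We have $|\nh\Phi|\le Cm$, and the Calder\'on--Zygmund inequality on each plane gives $\norm{\nh\bu_1}_{L^p(\T^3)}\le Cpm$ for all $p\ge2$. The first integral on the right is therefore at most
\[
Cpm\,\norm{\nh\Phi}_{L^\infty(\T^3)}^{2/p}\norm{\nh\Phi}^{2-2/p}\le Cpm^2Y^{1-1/p}.
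\]
At each time with $Y>0$ we choose $p=\log(e^2+Y^{-1})$, so that $Y^{-1/p}\le e$. This proves \eqref{osgood}. The remaining assertions follow from Osgood's lemma.
\end{proof}

\begin{theorem}\label{rough}
Let $\nu=\mu=0$, $c>0$ and $\kappa\in\mathbb R$, and let $\omega^0,n^0\in L^\infty(\T^3)$ have zero horizontal means. For every $T>0$, system \eqref{HW} has a unique weak solution in the sense of Definition \ref{weak}. It satisfies
\begin{equation}\label{roughbound}
\norm{n-\omega}_{L^\infty(Q)}+\int_0^T\Big(\norm{(\omega,n)}_{L^\infty(\T^3)}^3+\norm{\partial_z(n-\phi)}^2\Big)\,dt\le K .
\end{equation}
On bounded sets of $L^\infty(\T^3)$, it depends continuously on the data in the sense of Proposition \ref{stability}.
\end{theorem}

\begin{proof}
Mollify the data. This preserves the zero horizontal means and does not increase the $L^\infty$ norms. Let $(\omega^\varepsilon,n^\varepsilon)$ be the global smooth solutions given by Theorem \ref{main}. Since
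\[
\norm{n}_{\infty,\infty}\le\norm{\theta}_{\infty,\infty}+C\norm{\nh\xi}_{\infty,3},
\]
Proposition \ref{bounded} shows that they satisfy \eqref{roughbound} uniformly in $\varepsilon$. By Proposition \ref{stability}, $\Lambda^{-1}(\omega^\varepsilon,n^\varepsilon)$ is Cauchy in $C([0,T];L^2(\T^3))$. Thus $\bu^\varepsilon$ converges strongly in $L^2(Q)$, while $(\omega^\varepsilon,n^\varepsilon)$ converges weakly in $L^2(Q)$. This suffices to pass to the limit in every term of \eqref{HW}. The limit satisfies \eqref{roughbound} by weak-$*$ lower semicontinuity. Uniqueness and continuous dependence follow from Proposition \ref{stability}.
\end{proof}

\section{The Zero-Resistivity and the Inviscid Limits}

As $c\to\infty$, the term $c\,\partial_z^2\psi$ formally becomes a Lagrange multiplier $g$, and \eqref{HW} turns into
\begin{equation}\label{limit}
\begin{gathered}
\partial_t\omega+\bu\cdot\nh\omega=g+\nu\Dh\omega,\qquad
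\partial_tn+\bu\cdot\nh n+\kappa\,\partial_y\phi=g+\mu\Dh n,\\
\partial_z(n-\phi)=0,\qquad\int_\T g\,dz=0 .
\end{gathered}
\end{equation}
In this system $q=(1-\Dh)\phi+\psi$ satisfies the Hasegawa--Mima type equation \eqref{qeq} on each horizontal plane, and the planes interact through the single function $\psi(t,x,y)$.

Let $P$ be the orthogonal projection of $\mathcal H$ onto $\ker\A=\{W:\partial_z\psi=0\}$. The orthogonal complement of this kernel consists of the pairs $(\nh^\perp\Dh^{-1}g,g)$ with $\int_\T g\,dz=0$. Hence \eqref{limit} is equivalent to
\begin{equation}\label{limit2}
\partial_tW=P\big(\D W+\N(W)\big),\qquad W=PW .
\end{equation}

\begin{theorem}\label{limits}
Fix smooth data $W^0\in\mathcal H$, $T>0$ and an integer $s\ge3$. Below, $K_s$ is independent of $c\ge1$ and of $t\in[0,T]$.
\begin{enumerate}
\item[(i)] Let $\nu,\mu$ be as in Theorem \ref{main}, and let $W_c$ be the solution of \eqref{HW}. System \eqref{limit} has a unique global smooth solution $W_\infty$ with initial value $PW^0$, and
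\[
\norm{W_c(t)-W_\infty(t)}_{H^s}\le K_s\big(e^{-ct}+c^{-1}\big).
\]
\item[(ii)] Let $W_{c,\nu}$ be the solution of \eqref{HW} with $\mu=\nu\ge0$. Then, with $K_s$ also independent of $\nu$,
\[
\norm{W_{c,\nu}(t)-W_{c,0}(t)}_{H^s}\le K_s\,\nu .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $\mathcal F=\D+\N$. By Theorem \ref{main}, $W_c$ and $\mathcal F(W_c)$ are bounded in every Sobolev space, uniformly for $c\ge1$ and $t\le T$. On the Fourier mode $(k_h,k_z)$, where $k_h\ne0$, the space $\mathcal H$ has orthonormal coordinates $(|k_h|\hat\phi,\hat n)$, and the form \eqref{form} equals $k_z^2|\hat n-\hat\phi|^2$. The eigenvalues of $\A$ on this mode are therefore $0$ and $k_z^2(1+|k_h|^{-2})$. Thus $P$ is a Fourier multiplier, and $\A\ge1$ on the range of $1-P$. Duhamel's formula gives, for every $s$,
\begin{equation}\label{fast}
\norm{(1-P)W_c(t)}_{H^s}\le K_s\big(e^{-ct}+c^{-1}\big).
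\end{equation}
The function $U_c=PW_c$ satisfies
\[
\partial_tU_c=P\mathcal F(U_c)+R_c,\qquad R_c=P\big(\mathcal F(W_c)-\mathcal F(U_c)\big),\qquad U_c(0)=PW^0 .
\]
By \eqref{fast} with $s+2$ in place of $s$, we have $\int_0^T\norm{R_c}_{H^s}\,dt\le K_s/c$. Since $P$ is orthogonal in $H^s$ and $\D\le0$, inequality \eqref{lip} and Gronwall's lemma give
\[
\sup_{t\le T}\norm{U_c-U_{c'}}_{H^s}\le K_s\Big(\frac1c+\frac1{c'}\Big).
\]
Hence $U_c$ converges, in every $C([0,T];H^s)$, to a smooth solution $W_\infty$ of \eqref{limit2}. This solution is unique by \eqref{lip}, and it is global because $T$ is arbitrary. Letting $c'\to\infty$ and using \eqref{fast}, we obtain the stated rate.

(ii) The difference $X=W_{c,\nu}-W_{c,0}$ vanishes at $t=0$ and satisfies
\[
\partial_tX+c\A X=\N(W_{c,\nu})-\N(W_{c,0})+\nu\Dh W_{c,\nu}.
\]
Since $\A\ge0$, inequality \eqref{lip} and the uniform bounds of Theorem \ref{main} give
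\[
\frac d{dt}\norm{X}_{H^s}^2\le K_s\big(\norm{X}_{H^s}^2+\nu^2\big).
\]
Gronwall's lemma completes the proof.
\end{proof}

\end{document}
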